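# The critical norm of the density must blow up: an endpoint regularity theorem for the 3D compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the three-dimensional compressible Navier–Stokes equations with pressure $\rho^\gamma$, the norm of the density in $L^{3(\gamma+1)/2}$ is scale invariant. We prove that a smooth periodic solution cannot blow up while this norm stays bounded. Nothing is assumed about the velocity, and nothing is assumed small. The viscosities must satisfy an explicit inequality, which under Stokes' hypothesis holds for every $\gamma\ge1.03$. This is a compressible counterpart of the Escauriaza–Seregin–Šverák theorem.

## 1. Introduction

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho Du+\nabla P=\mathcal Lu:=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u. \tag{1.1}$$
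Here $D=\partial_t+u\cdot\nabla$, $P=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $3\lambda+2\mu\ge0$. The data are smooth, with $\rho_0>0$.

Solutions can blow up for some $\gamma$ [MRRS, CGSS]. We ask how strongly the density must concentrate when they do. The equations are invariant under the scaling (see [LX])
$$(\rho,u)\mapsto\big(R\rho,\ R^{(\gamma-1)/2}u\big)\big(R^\gamma t,\ R^{(\gamma+1)/2}x\big).$$
The invariant Lebesgue exponent for the density is
$$q=\tfrac32(\gamma+1).$$

### Previous results

- Sun, Wang and Zhang [SWZ] and Huang, Li and Xin [HLX] proved that $\rho\in L^\infty_{t,x}$ prevents blow-up if $\lambda<7\mu$.
- Haspot [H] sought a Prodi–Serrin theorem in terms of the density alone. For $\lambda=0$, his condition is $\rho\in L^{\gamma+1}_tL^{(4+\varepsilon)\gamma}_x\cap L^\infty_t(L^{9+\varepsilon}_x\cap L^{3\gamma+3/2}_x)$. His concluding section points to the exponent $3\gamma+\varepsilon$, under which Mellet and Vasseur [MV] bound the velocity.
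- Wen and Zhu [WZ], extending Choe and Jin [CJ], proved on $\mathbb R^3$ that $\rho\in L^\infty_tL^m_x$ suffices for some large $m$ if $\lambda<29\mu/3$.
- Choe and Yang [CY] treated all viscosities under the extra assumption $\operatorname{div}u\in L^\infty_tL^3_x$. They obtain $m=16$ for $\gamma=3/2$, and they ask for the minimal exponent.

Several of these results allow initial vacuum, which we do not consider. To my knowledge, no earlier criterion involving only the density covers all $m>q$. We prove this and the endpoint $m=q$.

### The result

**Theorem 1.** *Let $q\le m<\infty$. Put $p_m=\frac{3(m-1)}{m-3}$ and $a=\frac{2\sqrt{p_m-1}}{p_m}$, and assume*
$$\lambda+\mu<\mu a+(\lambda+2\mu)\,\frac{a^2+a\sqrt{a^2+8}}4. \tag{V}$$
*If a smooth solution of (1.1) on $[0,T)$, $T<\infty$, satisfies*
$$\sup_{0\le t<T}\|\rho(t)\|_{L^m}<\infty,$$
*then it extends smoothly beyond $T$.*

The main case is $m=q$, for which $p_m=\frac{3\gamma+1}{\gamma-1}$. At a finite blow-up time it gives
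$$\limsup_{t\uparrow T}\|\rho(t)\|_{L^{3(\gamma+1)/2}}=\infty .$$
Condition (V) holds for $m=q$ in each of the following cases:

| Viscosities | Adiabatic exponent |
|---|---|
| $3\lambda+2\mu=0$ (Stokes' hypothesis) | every $\gamma\ge1.03$ |
| $\lambda=0$ (the case of [H]) | every $\gamma\ge6/5$ |
| $\lambda\le0.8\mu$ | $\gamma=7/5$, so $q=18/5$ |
| $\lambda\le1.6\mu$ | $\gamma=5/3$, so $q=4$ |

For large $m$, (V) holds whenever $\lambda\le23\mu$. This also enlarges the range $\lambda<29\mu/3$ in which bounded density was known to prevent blow-up.

For $\gamma>3/2$, finite-energy weak solutions agree with the smooth solution while it exists ([FJN], whose proof applies on the torus). So under (V) with $m=q$, every such solution with smooth positive data and $\rho\in L^\infty_tL^q_x$ is smooth and unique. This is the analogue of [ESS], with the density in place of the velocity.

We do not prove that $q$ cannot be lowered for a given $\gamma$, but the known singularities indicate that it is the right threshold. An implosion with similarity exponent $r$ has density of size $|x|^{-\alpha}$, where $\alpha=2(r-1)/(\gamma-1)$. The condition $r>2\gamma/(\gamma+1)$ used in [MRRS] says exactly that $3/\alpha<q$.

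### Outline

Section 3 proves an energy inequality for the part of the flow above a density level $R$. The high-density pressure is not small, so its work must be cancelled against a corrected internal energy.

Section 4 uses this inequality to show that, above a wide and nearly empty range of density levels, every level is nearly empty. A bounded critical norm forces such a gap at each time, and conservation of mass carries the gap backward in time. This replaces the backward uniqueness argument of [ESS]. Section 5 concludes.

We use the following known ideas:

- the transport equation for $(\lambda+2\mu)\log\rho+\Delta^{-1}\operatorname{div}(\rho u)$ [L, D];
- Hoff's estimates for $\rho|u|^p$ and $Du$, and his linear splitting of the velocity [Ho1, Ho2];
- the effective velocity [H];
- null Lagrangians for the Lamé operator (compare [CM, DLP]).

The counting of scales is in the spirit of [T].

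## 2. Conventions and the Lamé operator

Since (V) is an open condition, we fix $p>p_m>3$ such that it holds with $a=2\sqrt{p-1}/p$. Set
$$\nu=\lambda+2\mu,\qquad\theta=\frac{\gamma-1}2,\qquad h=(p-2)\theta,\qquad\frac1d=\frac1q+\frac16 .$$
We often use the identities
$$\frac{\gamma+1}q=\frac23,\qquad\frac\theta q+\frac1d=\frac12,\qquad2\gamma+h=\gamma+1+p\theta. \tag{2.1}$$

"Dyadic" means an integer power of $2$. Unmarked integrals are over $\mathbb T^3$, and $\mathcal M$ is the maximal function. Constants may depend on $\gamma,\mu,\lambda,p,m,T$, the data and $\sup_t\|\rho\|_m$. They never depend on a time $t<T$ or on a level $R$. In particular, $\|\rho\|_q\lesssim1$.

Mass is conserved and the energy $\int(\rho|u|^2+P)$ is bounded. Poincaré's inequality and $\|\rho\|_2\lesssim1$ give
$$\|f\|_{H^1}^2\lesssim\|\nabla f\|_2^2+\int\rho f^2. \tag{2.2}$$

**Lemma 2.** *For smooth vector fields $v$,*
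$$-\int\mathcal Lv\cdot|v|^{p-2}v\gtrsim\int|v|^{p-2}|\nabla v|^2 .$$

*Proof.* By (V) we can write $\lambda+\mu=b+c$, where $0\le c<\mu a$, $b\ge0$ and $2b^2<a^2\nu(\nu+b)$. With $A_{ij}=\partial_jv_i$,
$$(\mathcal Lv)_i=\partial_j(\mu A_{ij}+cA_{ji}+b\,\delta_{ij}\operatorname{tr}A).$$
Integrate by parts. At a point where $v\ne0$, rotate coordinates so that $v=|v|e_1$. Put $x=A_{11}$, $y=A_{22}+A_{33}$ and $z=A_{22}-A_{33}$. The integrand is $|v|^{p-2}$ times
$$\begin{aligned}
&\sum_{j=2,3}\big[\mu(p-1)A_{1j}^2+cpA_{1j}A_{j1}+\mu A_{j1}^2\big]+\big[\mu A_{23}^2+2cA_{23}A_{32}+\mu A_{32}^2\big]\\
&\qquad+\Big[\nu(p-1)x^2+bp\,xy+\frac{\nu+b}2y^2\Big]+\frac{\mu+c}2z^2 .
\end{aligned}$$
Each bracket is positive definite by the choice of $b$ and $c$. ∎

## 3. An energy inequality above a given level

For $R\ge1$ define
$$\omega_R(y)=\min\{1,(y/R)^h\},\qquad\Phi_R(u)=\min\{|u|^2,R^{-h}|u|^p\},$$
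and
$$E_R=\int\big(\rho\,\Phi_R(u)+\omega_R(\rho)P\big),\qquad B_R=\int\omega_R(\rho)P^2,\qquad U_R=\|\Phi_R(u)\|_3 .$$
Thus $E_R$ gives full weight to densities above $R$ and to speeds above $R^\theta$.

Call an interval $I\subset(0,\infty)$ **$\varepsilon$-small at time $t$** if
$$\int_{\{\rho(t)\in I\}}\rho^{\gamma+1}f^2\le\varepsilon\|f\|_{H^1}^2\qquad\text{for all }f\in H^1 .$$

**Proposition 3.** *There are constants $\varepsilon_0>0$ and $R_0\ge1$ with the following property. Let $R\ge R_0$ be dyadic, $0<R'\le R$ and $0\le s\le t<T$. Suppose that $(R',R]$ is $\varepsilon_0$-small throughout $[s,t]$. Then*
$$E_R(t)+\int_s^t(B_R+U_R)\lesssim E_R(s)+R^{-h}\Big(1+\int_s^t\!\!\int_{\{\rho\le R'\}}\rho^{2\gamma+h}\Big). \tag{3.1}$$

The smallness hypothesis is vacuous when $R'=R$. The proof occupies this section. We drop the subscript $R$ and write $\omega$ for $\omega(\rho)$ inside integrals.

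### 3.1. Splitting the velocity

Fix a smooth $\varphi\ge0$, supported in $[-\log2,\log2]$, with $\sum_{j\in\mathbb Z}\varphi(z-j\log2)=1$. For dyadic $r$ put
$$P_r=P\,\varphi(\log(\rho/r)),\qquad\Sigma_r=\{r/4\le\rho\le4r\}.$$
Let $P^{\rm hi}=\sum_{r\ge R}P_r$ and $P^{\rm lo}=P-P^{\rm hi}$. Then $0\le P^{\rm lo}\le P\,1_{\{\rho\le R\}}$.

Fix $\mathcal T\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\mathcal T(y)=y$ for $|y|\le1$ and $|\mathcal T(y)|\le|y|$ everywhere. On $[s,t]$, let $v$ be the smooth solution of the linear parabolic system
$$\rho Dv=\mathcal Lv-\nabla P^{\rm lo},\qquad v(s)=R^\theta\,\mathcal T(R^{-\theta}u(s)).$$
Then $w=u-v$ solves $\rho Dw=\mathcal Lw-\nabla P^{\rm hi}$. At all times $\Phi(u)\lesssim R^{-h}|v|^p+|w|^2$, and at time $s$ the reverse inequality also holds.

Define
$$\mathcal V=R^{-h}\!\int|v|^{p-2}(|\nabla v|^2+|v|^2),\qquad\mathcal W=\|w\|_{H^1}^2,\qquad\mathcal F=R^{-h}\!\int(P^{\rm lo})^2|v|^{p-2}.$$
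Sobolev's inequality gives
$$R^{-h}\|v\|_{3p}^p\lesssim\mathcal V,\qquad\|w\|_6^2+\|\rho w\|_d^2\lesssim\mathcal W,\qquad U\lesssim\mathcal V+\mathcal W. \tag{3.2}$$
For any $G\ge0$, Hölder's inequality and (2.1) give
$$\|\rho^\theta G\|_2\lesssim\|G\|_d,\qquad\int\rho^{\gamma+1}G^2\lesssim\|G\|_6^2,\qquad\int\omega\rho^{\gamma+1}G^2\lesssim B+R^{-h}\|G\|_{3p}^p. \tag{3.3}$$
For the last bound, use $\rho^{\gamma+1}G^2\le P^2\big(1+(G/\rho^\theta)^p\big)$ and $\omega\le(\rho/R)^h$.

Test the equation for $v$ with $|v|^{p-2}v$. Lemma 2, and (2.2) applied to $|v|^{p/2}$, yield
$$\sup_{[s,t]}R^{-h}\!\int\rho|v|^p+\int_s^t\mathcal V\lesssim E(s)+\int_s^t\mathcal F. \tag{3.4}$$

### 3.2. A small corrector

Let $\eta\in(0,1)$ be a parameter. Constants are independent of $\eta$ unless written $C_\eta$. Put
$$\ell_r=\eta^{-1}r^{-(\gamma+1)/2},\qquad k_r=\eta^2r^\theta,\qquad\mathcal T_r(y)=k_r\mathcal T(y/k_r).$$
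From now on, $r$ ranges over dyadic numbers $r\ge r_\eta$, where $r_\eta$ is the first one with $\ell_r\le1/4$.

Let $\chi_r$ be a standard nonnegative radial mollifier supported in $\{|x|\le\ell_r\}$. Let $\Gamma(x)=x/(4\pi|x|^3)$ and $\Gamma_r=\Gamma-\chi_r*\Gamma$. By Newton's theorem,
$$|\Gamma_r(x)|\le|x|^{-2}1_{\{|x|\le\ell_r\}}.$$
We write $\mathcal R_r$ for the operators
$$g\mapsto\partial_j\Gamma_{r,i}*g=(I-\chi_r*)\,\partial_i\partial_j\Delta^{-1}g$$
and for their contractions. The Calderón–Zygmund and maximal theorems give
$$|\Gamma_r*g|\lesssim\ell_r\mathcal Mg,\qquad\big\|\sup_r|\mathcal R_rg|\big\|_b\lesssim\|g\|_b\quad(1<b<\infty). \tag{3.5}$$
Hölder's inequality gives
$$\chi_r*P\lesssim\ell_r^{-3\gamma/q}\le\eta\,r^\gamma. \tag{3.6}$$

For a family of functions $(f_r)$ set
$$[f]=\sum_r\omega(r)\,r^\gamma\int_{\Sigma_r}|f_r| .$$
The sets $\Sigma_r$ have bounded overlap. Hence $\sum_r\omega(r)r^{2\gamma}|\Sigma_r|\lesssim B$. Moreover, if $|f_r|\le G$ on $\Sigma_r$ for every $r$, then
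$$[f]\lesssim\int\omega PG\le B^{1/2}\Big(\int\omega G^2\Big)^{1/2}. \tag{3.7}$$

**Lemma 4.** *The functions $\psi_r=\sum_i\Gamma_{r,i}*(\rho\,\mathcal T_{r,i}(v))$ satisfy $|\psi_r|\lesssim\eta$ and*
$$D\psi_r=\nu\operatorname{div}v-P^{\rm lo}+f_r,\qquad[f]\le C\eta(B+\mathcal W)+C_\eta(\mathcal V+\mathcal F).$$

*Proof.* Since $q>3$, we have $|\psi_r|\lesssim k_r\ell_r^{1-3/q}\|\rho\|_q\lesssim\eta$.

Let $S=\mu\nabla v+((\lambda+\mu)\operatorname{div}v-P^{\rm lo})I$. Then $\rho Dv=\operatorname{div}S$ and $\operatorname{div}\operatorname{div}S=\Delta(\nu\operatorname{div}v-P^{\rm lo})$. By the chain rule,
$$\partial_t(\rho\mathcal T_r(v))+\operatorname{div}(\rho u\otimes\mathcal T_r(v))=\operatorname{div}(\mathcal T_r'(v)S)-\mathcal T_r''(v)\nabla v\,S .$$
Convolving with $\Gamma_r$ gives the stated identity, with
$$\begin{aligned}
f_r={}&\chi_r*(P^{\rm lo}-\nu\operatorname{div}v)\\
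&+\mathcal R_r\big((\mathcal T_r'(v)-I)S\big)-\Gamma_r*\big(\mathcal T_r''(v)\nabla v\,S\big)\\
&+u\cdot\mathcal R_r(\rho\mathcal T_r(v))-\mathcal R_r(\rho v\otimes\mathcal T_r(v))-\mathcal R_r(\rho w\otimes\mathcal T_r(v)).
\end{aligned}$$
We estimate the contribution of each line to $[f]$.

*First line.* By (3.6), the pressure contributes at most $C\eta B$. On $\Sigma_r$,
$$|\chi_r*\operatorname{div}v|\lesssim\ell_r^{-1}\mathcal Mv\lesssim\eta\,\rho^{(\gamma+1)/2}\mathcal Mv .$$
By (3.7), (3.3) and (3.2), this contributes at most $C\eta(B+\mathcal V)$.

*Second line.* Both $\mathcal T_r'(v)-I$ and $\mathcal T_r''(v)$ vanish where $|v|\le k_r$. Put
$$N_r=\int_{\{|v|>k_r\}}\big(|\nabla v|^2+(P^{\rm lo})^2\big).$$
The first term has $L^2$ norm at most $CN_r^{1/2}$. The second has $L^1$ norm at most $C\ell_rk_r^{-1}N_r=C\eta^{-3}r^{-\gamma}N_r$. Since $\sum_{r:\,k_r<|v|}r^h\le C_\eta|v|^{p-2}$, we have
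$$\sum_r\omega(r)N_r\le C_\eta(\mathcal V+\mathcal F).$$
By Cauchy–Schwarz, this line contributes at most $\eta B+C_\eta(\mathcal V+\mathcal F)$.

*Third line.* We first claim that, whenever $|g_r|\lesssim\rho$,
$$\sum_r\omega(r)\,r^{2\gamma-2}\int_{\Sigma_r}|\mathcal R_rg_r|^2\lesssim B. \tag{3.8}$$
Take $n=2\gamma+h+1$ and split $g_r$ according to whether $\rho\le r$. Boundedness of $\mathcal R_r$ on $L^n$ and $L^2$ gives
$$r^{-2}\int_{\Sigma_r}|\mathcal R_rg_r|^2\lesssim|\Sigma_r|+\int\min\{(\rho/r)^n,(\rho/r)^2\}.$$
Multiply by $\omega(r)r^{2\gamma}$ and sum. The series are geometric because $2<2\gamma$ and $2\gamma+h<n$. This proves (3.8).

The first term of the third line has the form $k_r\,u\cdot\mathcal R_rg_r$ with $|g_r|\lesssim\rho$. Since $r^{\gamma+\theta}=r^{(\gamma+1)/2}r^{\gamma-1}$, by (3.8) and (3.3) it contributes at most
$$C\eta^2B^{1/2}\Big(\int\omega\rho^{\gamma+1}|u|^2\Big)^{1/2}\lesssim\eta^2(B+\mathcal V+\mathcal W).$$
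Because $\mathcal T$ has compact support, the second term has the form $k_r^2\mathcal R_rg_r$ with $|g_r|\lesssim\rho$. It contributes at most $C\eta^4B$.

For the last term, note that $\sum_r|\mathcal T(v/k_r)|^d\lesssim1$ pointwise. Therefore
$$G=\Big(\sum_r\big|\mathcal R_r\big(\rho w\otimes\mathcal T(v/k_r)\big)\big|^d\Big)^{1/d}$$
satisfies $\|G\|_d\lesssim\|\rho w\|_d$. On $\Sigma_r$ the last term is at most $C\eta^2\rho^\theta G$. By (3.7) and (3.3), it contributes at most $C\eta^2B^{1/2}\mathcal W^{1/2}$. ∎

### 3.3. Corrected internal energies

Let $F(z)=\int_{-\infty}^ze^{(\gamma-1)y}\varphi(y)\,dy$. Given a smooth function $Z=\log(\rho/r)+O(\eta)$, set
$$H_r[Z]=r^{\gamma-1}\int\rho F(Z),\qquad\widetilde P_r=r^{\gamma-1}\rho F'(Z).$$
For small $\eta$,
$$\frac d{dt}H_r[Z]=\int\widetilde P_r\,DZ,\qquad0\le\widetilde P_r\lesssim r^\gamma1_{\Sigma_r},\qquad|\widetilde P_r-P_r|\lesssim\eta\,r^\gamma1_{\Sigma_r}. \tag{3.9}$$
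The function $F(Z)$ vanishes for $\rho\le r/4$ and is a positive constant for $\rho\ge4r$. Hence, for any family $(Z_r)$ of this form,
$$\int_{\{\rho\ge4r_\eta\}}\omega P\lesssim\sum_r\omega(r)H_r[Z_r]\lesssim\int\omega P. \tag{3.10}$$

### 3.4. The pressure estimate

We claim that
$$\int\omega P(t)+\int_s^tB\lesssim E(s)+R^{-h}+\int_s^t(\mathcal V+\mathcal W+\mathcal F). \tag{3.11}$$

Put $\phi_r=\sum_i\Gamma_{r,i}*(\rho w_i)$. The computation in Lemma 4, without truncation, gives $D\phi_r=\nu\operatorname{div}w-P^{\rm hi}+g_r$, where
$$g_r=\chi_r*(P^{\rm hi}-\nu\operatorname{div}w)+u\cdot\mathcal R_r(\rho w)-\mathcal R_r(\rho u\otimes w).$$
By (3.6) and (3.7), the mollified terms contribute at most $C\eta B+CB^{1/2}\mathcal W^{1/2}$ to $[g]$.

In the other two terms write $u=v+w$. By (3.5) they are bounded, uniformly in $r$, by $G_1+G_2$, where
$$\|G_1\|_{d_1}\lesssim\|v\|_{3p}\|w\|_6,\qquad\|G_2\|_{d_2}\lesssim\|w\|_6^2,\qquad\frac1{d_1}=\frac1d+\frac1{3p},\quad\frac1{d_2}=\frac1d+\frac16 .$$
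Since $\gamma/q+1/d_2=1$, we have $\int PG_2\lesssim\mathcal W$. For $G_1$ we use
$$\omega P\le(\omega P^2)^{\frac12-\frac1p}\,R^{-h/p}\rho^{\theta+\frac{\gamma+1}p},\qquad\Big(\frac12-\frac1p\Big)+\Big(\frac\theta q+\frac2{3p}\Big)+\frac1{d_1}=1 .$$
Hölder's inequality gives $\int\omega PG_1\lesssim B^{\frac12-\frac1p}\mathcal V^{\frac1p}\mathcal W^{\frac12}$. Thus
$$[g]\le C\eta B+C_\eta(\mathcal V+\mathcal W). \tag{3.12}$$

The function $\phi_r$ need not be small. However, on $\Sigma_r$, (3.5) gives
$$r^\gamma1_{\{|\phi_r|>\eta\}}\le\eta^{-1}r^\gamma|\phi_r|\lesssim\eta^{-2}\rho^\theta\mathcal M(\rho w). \tag{3.13}$$
By (3.3), the right side has $L^2$ norm at most $C_\eta\mathcal W^{1/2}$.

Choose a smooth $\zeta$ with $|\zeta|\le2\eta$, $0\le\zeta'\le1$, and $\zeta'=1$ on $[-\eta,\eta]$. Set
$$Z_r^*=\log(\rho/r)+\nu^{-1}\big(\psi_r+\zeta(\phi_r)\big).$$
Since $D\log\rho=-\operatorname{div}u$, we obtain $\nu DZ_r^*=-P+f_r^*$, where
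$$f_r^*=f_r+\zeta'(\phi_r)g_r+\big(1-\zeta'(\phi_r)\big)(P^{\rm hi}-\nu\operatorname{div}w).$$
Lemma 4, (3.12), (3.13) and (3.7) show that
$$[f^*]\le C\eta B+C_\eta(\mathcal V+\mathcal W+\mathcal F).$$
On $\{\rho\ge r_\eta\}$ we have $\sum_r\omega(r)P_r\gtrsim\omega(\rho)P$. So (3.9) gives, with $c>0$ independent of $\eta$,
$$\nu\frac d{dt}\sum_r\omega(r)H_r[Z_r^*]+(c-C\eta)B\le C_\eta\big(\mathcal V+\mathcal W+\mathcal F+R^{-h}\big).$$
Fix $\eta$ small, integrate in time and use (3.10). This proves (3.11).

### 3.5. Cancellation of the high pressure

Inequality (3.11) no longer involves $\eta$, so we may choose $\eta$ again. Assume $R\ge r_\eta$, and put $Z_r=\log(\rho/r)+\psi_r/\nu$. By Lemma 4,
$$DZ_r=-\operatorname{div}w+\nu^{-1}(f_r-P^{\rm lo}).$$
The energy identity for $w$ gives
$$\frac12\frac d{dt}\int\rho|w|^2+\mu\|\nabla w\|_2^2\le\sum_{r\ge R}\int P_r\operatorname{div}w .$$
Add the identities (3.9) for $r\ge R$ and discard the terms $-\widetilde P_rP^{\rm lo}\le0$. The pressure work cancels up to the error $P_r-\widetilde P_r$:
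$$\begin{aligned}
\frac d{dt}\Big(\frac12\int\rho|w|^2+\sum_{r\ge R}H_r[Z_r]\Big)+\mu\|\nabla w\|_2^2
&\le C\eta B^{1/2}\mathcal W^{1/2}+C[f]\\
&\le C\eta(B+\mathcal W)+C_\eta(\mathcal V+\mathcal F).
\end{aligned}$$
Using $H_r\ge0$, (3.10) and (2.2), we get
$$\sup_{[s,t]}\int\rho|w|^2+\int_s^t\mathcal W\le CE(s)+C\eta\int_s^t(B+\mathcal W)+C_\eta\int_s^t(\mathcal V+\mathcal F).$$
Insert (3.11), and fix $\eta$ so small that the terms in $\mathcal W$ are absorbed. Set $R_0=r_\eta$. Together with (3.4) and (3.11), this gives
$$E(t)+\int_s^t(B+\mathcal V+\mathcal W)\lesssim E(s)+R^{-h}+\int_s^t\mathcal F. \tag{3.14}$$

It remains to estimate $\mathcal F$. By (2.1),
$$P^2|v|^{p-2}=(\rho^{2\gamma+h})^{2/p}\,(\rho^{\gamma+1}|v|^p)^{1-2/p}.$$
Apply Young's inequality. On $\{\rho\le R'\}$, put the small coefficient on the second factor. On $\{R'<\rho\le R\}$, put it on the first factor and use $\varepsilon_0$-smallness with $f=|v|^{p/2}$. For every $\delta>0$ we obtain
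$$\mathcal F\le\delta(B+\mathcal V)+C_\delta\,\varepsilon_0\mathcal V+C_\delta R^{-h}\int_{\{\rho\le R'\}}\rho^{2\gamma+h}.$$
Choose $\delta$ small, and then $\varepsilon_0$ small. Now (3.14) and (3.2) imply (3.1). ∎

## 4. High densities are uniformly small

**Proposition 5.** *There is $R_*<\infty$ such that $(R_*,\infty)$ is $\varepsilon_0$-small at every time $t<T$.*

If $m>q$, this follows from Hölder's and Sobolev's inequalities, since $\|\rho1_{\{\rho>R_*\}}\|_q\lesssim R_*^{1-m/q}$.

For the rest of this section let $m=q$. Put
$$e=q-\gamma,\qquad\sigma=h-e .$$
The inequality $p>p_m=\frac{3\gamma+1}{\gamma-1}$ says exactly that $\sigma>0$. For dyadic $R\ge1$ define the scale-invariant quantities
$$X_R=R^eE_R,\qquad Y_R=R^{e-\gamma}(B_R+U_R).$$
We have $X_R(0)\lesssim R^{-\sigma}$, and the energy bound gives $X_R\lesssim R^e$.

Since $\int_{\{\rho\le R'\}}\rho^{2\gamma+h}\lesssim(R')^{\gamma+\sigma}$, the conclusion of Proposition 3 becomes
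$$X_R(t)+R^\gamma\!\int_s^tY_R\le C_1\Big(X_R(s)+R^{-\sigma}+(R'/R)^{\gamma+\sigma}R^\gamma(t-s)\Big). \tag{4.1}$$

**Lemma 6.** *For dyadic $1\le\Lambda\le R$,*
$$X_R\le\Lambda^{-\sigma}X_{R/\Lambda}+C_\Lambda(Y_R+Y_R^3).$$

*Proof.* Consider the kinetic term on $\{|u|\le(R/\Lambda)^\theta\}$ and the pressure term on $\{\rho\le R/\Lambda\}$. There the integrands of $E_R$ equal $\Lambda^{-h}$ times those of $E_{R/\Lambda}$. They contribute at most $\Lambda^{-\sigma}X_{R/\Lambda}$ to $X_R$.

The rest of the pressure term contributes at most $\Lambda^\gamma Y_R$.

On $O=\{|u|>(R/\Lambda)^\theta\}$ we have $\Phi_R(u)\ge\Lambda^{-p\theta}R^{2\theta}$. Hence
$$|O|\le C_\Lambda(R^{-2\theta}U_R)^3\le C_\Lambda R^{-q}Y_R^3 .$$
Therefore
$$R^e\int_O\rho\,\Phi_R(u)\le R^e\|\rho\|_qU_R|O|^{\frac23-\frac1q}\le C_\Lambda Y_R^{3-3/q}.$$
The last exponent lies between $1$ and $3$. ∎

**Lemma 7.** *The quantity $X_*:=\sup\{X_R(t):R\ge1\text{ dyadic},\ t<T\}$ is finite.*

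*Proof.* Fix $T'<T$, and let $M$ be the same supremum over $t\le T'$. It is finite because the solution is smooth and $\sigma>0$. We may assume $M\ge1$.

Fix $\delta\in(0,1)$ and a dyadic $\Lambda\ge1$ with $C_1(\Lambda^{-\sigma}+\delta)\le\frac12$. For $R<\Lambda R_0$, the energy bound controls $X_R$. For $R\ge\Lambda R_0$ and $t\le T'$, use (4.1) with
$$R'=R,\qquad s=\max\{0,\ t-\delta MR^{-\gamma}\}.$$
If $s=0$, this gives $X_R(t)\le C+M/2$.

Otherwise there is $s'\in[s,t]$ with $Y_R(s')\le3C_1/\delta$. By Lemma 6, $X_R(s')\le\Lambda^{-\sigma}M+C$. Applying (4.1) on $[s',t]$ gives
$$X_R(t)\le C_1(\Lambda^{-\sigma}+\delta)M+C\le M/2+C .$$
Thus $M\le C$, independently of $T'$. ∎

From now on, all time intervals are understood to be intersected with $[0,T)$.

**Lemma 8.** *For every $\varepsilon>0$ there is a dyadic $N\ge1$ with the following property. If $R\ge NR_0$ and $(R/N,R]$ is $\varepsilon_0$-small throughout $[t-NR^{-\gamma},t]$, then $X_R(t)\le\varepsilon$.*

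It is essential that $\varepsilon_0$ does not depend on $\varepsilon$.

*Proof.* For $s$ in the stated interval, (4.1) with $R'=R/N$ gives
$$X_R(t)+R^\gamma\int_s^tY_R\lesssim X_R(s)+N^{-\sigma}.$$
If the interval contains $0$, then $X_R(t)\lesssim N^{-\sigma}$.

Otherwise take $s=t-NR^{-\gamma}$. By Lemma 7, there is $s'$ in the interval with $Y_R(s')\lesssim1/N$. Restart at $s'$ and use Lemmas 6 and 7. For dyadic $1\le\Lambda\le N$ this gives
$$X_R(t)\lesssim\Lambda^{-\sigma}+C_\Lambda N^{-1}+N^{-\sigma}.$$
Choose $\Lambda$ large, and then $N$ large. ∎

We now fix $\varepsilon$. Chebyshev's inequality gives $|\{\rho>r\}|\le r^{-q}X_r$. Let $R_1\le R$ be dyadic, with $R=\infty$ allowed, and suppose that at some time
$$X_r\le\varepsilon\quad\text{for all dyadic }r\text{ with }R_1\le r<R. \tag{4.2}$$
Then
$$\big\|\rho^{\gamma+1}1_{\{R_1<\rho\le R\}}\big\|_{L^{3/2,\infty}}\lesssim\varepsilon^{2/3}.$$
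By Hölder's inequality in Lorentz spaces and the embedding $H^1\subset L^{6,2}$, we can fix $\varepsilon$ so that
$$\text{(4.2) implies that }(R_1,R]\text{ is }\tfrac12\varepsilon_0\text{-small}. \tag{4.3}$$
Let $N$ be given by Lemma 8 for this $\varepsilon$. For $t_0<T$ put
$$I_R=[t_0-2NR^{-\gamma},\,t_0].$$

**Lemma 9.** *There is $R_*$, independent of $t_0$, such that for some dyadic $R\in[NR_0,R_*]$ the interval $(R/N,R]$ is $\frac12\varepsilon_0$-small throughout $I_R$.*

*Proof.* Let $\ell=R^{-(\gamma+1)/2}$, so that $\ell^3=R^{-q}$. Partition $\mathbb T^3$ into equal cubes $Q$ with side between $\ell/2$ and $\ell$.

*Step 1: small local mass suffices.* Suppose that at some time
$$\int_Q\rho\le\delta R\ell^3\quad\text{for every }Q. \tag{4.4}$$
Let $V=\rho^{\gamma+1}1_{\{R/N<\rho\le R\}}$. Since $V\le\ell^{-2}$, $V\le R^\gamma\rho$ and $\|\rho\|_q\lesssim1$,
$$\int_QV\le\delta\ell,\qquad\int_QV^{3/2}\le\delta,\qquad\int V\le C_N\ell .$$
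Let a bar denote averaging over each cube. Then
$$\|\bar V\|_{3/2}^{3/2}\le\|\bar V\|_\infty^{1/2}\|V\|_1\le C_N\delta^{1/2}.$$
The Sobolev–Poincaré inequality on each cube gives
$$\int Vf^2\le2\int V(f-\bar f)^2+2\int\bar V\bar f^{\,2}\le C\delta^{2/3}\|\nabla f\|_2^2+C_N\delta^{1/3}\|f\|_6^2 .$$
Fix $\delta$, independently of $R$, so that (4.4) implies the required smallness.

*Step 2: concentrated mass cannot disperse quickly.* Suppose (4.4) fails at a time $s\in I_R$, on a cube of mass $m_Q>\delta R\ell^3$. Follow its particles until time $t_0$. At each time, the integral of $\rho|u|$ over the transported cube is at most
$$R^\theta m_Q+R^{-\theta}E_R\le R^\theta(m_Q+X_*R\ell^3)\le R^\theta m_Q(1+X_*/\delta).$$
Since $R^{\theta-\gamma}=\ell$, the mass-weighted mean distance travelled is at most $2N(1+X_*/\delta)\ell$. At least half of the mass travels at most twice this distance.

Hence, at time $t_0$, a set of measure at most $C_2\ell^3$ has mass at least $\delta R\ell^3/2$. Here $C_2$ is independent of $R$ and $t_0$. Fix a dyadic $\kappa$ with $\kappa C_2\le\delta/4$. It follows that
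$$R^{q-1}\int_{\{\rho(t_0)>\kappa R\}}\rho(t_0)\ge\delta/4. \tag{4.5}$$

*Step 3: counting.* Summing a geometric series gives
$$\sum_{R\text{ dyadic}}R^{q-1}\int_{\{\rho(t_0)>\kappa R\}}\rho(t_0)\lesssim\kappa^{1-q}\|\rho(t_0)\|_q^q .$$
So the number of dyadic $R$ satisfying (4.5) is bounded independently of $t_0$. For a suitable $R_*$, some dyadic $R\in[NR_0,R_*]$ violates (4.5). For that $R$, (4.4) holds throughout $I_R$. ∎

*Proof of Proposition 5.* Fix $t_0<T$ and let $R_1\le R_*$ be the level given by Lemma 9. We prove by induction on dyadic $R\ge R_1$ that
$$X_R\le\varepsilon\quad\text{throughout }I_{2R}. \tag{4.6}$$

Assume (4.6) at all dyadic levels in $[R_1,R)$; this is vacuous for $R=R_1$. Then (4.2) holds throughout $I_R$. By (4.3), the interval $(R_1,R]$ is $\frac12\varepsilon_0$-small there. So is $(R_1/N,R_1]$, by Lemma 9. Hence $(R/N,R]$ is $\varepsilon_0$-small throughout $I_R$.

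If $t\in I_{2R}$, then $[t-NR^{-\gamma},t]\subset I_R$, because $2^{1-\gamma}+1\le2$. Lemma 8 now gives (4.6).

In particular, $X_R(t_0)\le\varepsilon$ for all dyadic $R\ge R_1$. By (4.3), the interval $(R_*,\infty)$ is $\varepsilon_0$-small at time $t_0$. ∎

## 5. Proof of Theorem 1

**Step 1: a subcritical bound.** By Proposition 5, we may apply Proposition 3 with $R'=R_*$ and $s=0$. Multiply (3.1) by $R^h$ and let $R\to\infty$. Monotone convergence gives
$$\int_0^T\Big(\|u\|_{3p}^p+\int\rho^{2\gamma+h}\Big)dt\lesssim1 .$$

Introduce the effective velocity $\tilde u=u-\nu^{-1}\nabla\Delta^{-1}(P-\int P)$. It satisfies
$$\mathcal L\tilde u=\rho Du,\qquad\nu\operatorname{div}u=P-\int P+\nu\operatorname{div}\tilde u. \tag{5.1}$$
Interpolation gives
$$\|P\|_{3p/(p+1)}^p\le\Big(\int\rho^q\Big)^{(p-2)/3}\int\rho^{2\gamma+h}.$$
Therefore, by Sobolev's inequality,
$$\int_0^T\|\tilde u\|_{3p}^p\,dt\lesssim1. \tag{5.2}$$

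**Step 2: the acceleration.** Write $\dot u=Du$ and $A=\int\rho|\dot u|^2$. Let $S=\mu\nabla u+((\lambda+\mu)\operatorname{div}u-P)I$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ to $\rho\dot u=\operatorname{div}S$ gives
$$\rho D\dot u_i=\partial_j\big(DS_{ij}+S_{ij}\operatorname{div}u-S_{ik}\partial_ku_j\big).$$
The right side is $\mathcal L\dot u$ plus the divergence of a tensor bounded by $C(|\nabla u|^2+P|\nabla u|)$. Test with $\dot u$, and use (2.2) and $\|\nabla u\|_4\lesssim\|\nabla\tilde u\|_4+\|P\|_4$. We get
$$A'+c\|\dot u\|_{H^1}^2\le C\big(A+\|\nabla\tilde u\|_4^4+\|P\|_4^4\big). \tag{5.3}$$
Also $\frac d{dt}\int P^3=-(3\gamma-1)\int P^3\operatorname{div}u$. By (5.1),
$$\frac d{dt}\int P^3+c\|P\|_4^4\le C\big(1+\|\nabla\tilde u\|_4^4\big). \tag{5.4}$$

Let $1/b=1/2-1/(3p)$. Integration by parts and elliptic regularity give
$$\|\nabla\tilde u\|_4^2\lesssim\|\tilde u\|_{3p}\|\nabla^2\tilde u\|_b\lesssim\|\tilde u\|_{3p}\|\rho\dot u\|_b .$$
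Hölder's inequality gives
$$\|\rho\dot u\|_b\le\|\rho\|_{3(p-1)/(p-3)}^{1-1/p}\,A^{1/p}\,\|\dot u\|_6^{1-2/p}.$$
The density factor is bounded, because $p>p_m$ implies $3(p-1)/(p-3)<m$. Thus, for every $\delta>0$,
$$\|\nabla\tilde u\|_4^4\le\delta\|\dot u\|_{H^1}^2+C_\delta\|\tilde u\|_{3p}^pA .$$
Add a large multiple of (5.4) to (5.3) and take $\delta$ small. Gronwall's lemma and (5.2) yield
$$\sup_{t<T}\Big(A+\int\rho^{3\gamma}\Big)+\int_0^T\|\dot u\|_{H^1}^2\,dt\lesssim1. \tag{5.5}$$

**Step 3: the density is bounded.** Let $K$ be the maximum of $\rho$ on $[0,T']\times\mathbb T^3$, where $T'<T$. Suppose $K\ge1+2\|\rho_0\|_\infty$. By (5.5), $\|\rho\|_{6\gamma}\lesssim K^{1/2}$ on $[0,T']$. Since $\frac1{6\gamma}+\frac16<\frac13$, (5.1) gives
$$\|\nabla\tilde u\|_\infty\lesssim K^{1/2}\|\dot u\|_6 .$$

There is a particle path and a time interval $J$ along which $\rho\ge K/2$ and $\rho$ rises from $K/2$ to $K$. Integrate $D\log\rho=-\operatorname{div}u$ along it. Using (5.1) and the inequality $x-y\le x^2/y$ for $y>0$, we get
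$$\nu\log2\le\int_J\Big(C+CK^{1/2}\|\dot u\|_6-(K/2)^\gamma\Big)dt\lesssim K^{1-\gamma}\int_0^T\big(1+\|\dot u\|_6^2\big)dt .$$
Since $\gamma>1$, this bounds $K$ independently of $T'$.

**Step 4: continuation.** The rest is classical; see [SWZ, HLX]. By (5.1) and (5.5), $\operatorname{div}u\in L^2_tL^\infty_x$, so $\rho$ is also bounded away from zero. Elliptic regularity and the logarithmic Sobolev inequality give
$$\|\nabla^2u\|_6\lesssim\|\dot u\|_6+\|\nabla\rho\|_6,\qquad\|\nabla u\|_\infty\lesssim\|\dot u\|_6+\log(2+\|\nabla\rho\|_6).$$
The continuity equation gives
$$\frac d{dt}\|\nabla\rho\|_6\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_6+\|\nabla^2u\|_6 .$$
Gronwall's lemma, applied to $\log(2+\|\nabla\rho\|_6)$, shows that on $[0,T)$
$$\rho,\ \rho^{-1}\in L^\infty_tW^{1,6}_x,\qquad u\in L^\infty_tH^2_x\cap L^2_tW^{2,6}_x .$$
The local existence time of strong solutions is bounded below in terms of $\|\rho\|_{W^{1,6}}$, $\inf\rho$ and $\|u\|_{H^2}$ (see [CCK]), and strong solutions with smooth positive data remain smooth. Hence the solution extends smoothly beyond $T$. ∎

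## References

[CCK] Y. Cho, H. J. Choe, H. Kim, *Unique solvability of the initial boundary value problems for compressible viscous fluids*, J. Math. Pures Appl. 83 (2004).

[CGSS] G. Cao-Labora, J. Gómez-Serrano, J. Shi, G. Staffilani, *Non-radial implosion for compressible Euler and Navier–Stokes in $\mathbb T^3$ and $\mathbb R^3$*, arXiv:2310.05325.

[CJ] H. J. Choe, B. J. Jin, *Regularity of weak solutions of the compressible Navier–Stokes equations*, J. Korean Math. Soc. 40 (2003).

[CM] A. Cialdea, V. Maz'ya, *Criteria for the $L^p$-dissipativity of systems of second order differential equations*, Ric. Mat. 55 (2006).

[CY] H. J. Choe, M. Yang, *Blow up criteria for the compressible Navier–Stokes equations*, arXiv:1705.05132.

[D] B. Desjardins, *Regularity of weak solutions of the compressible isentropic Navier–Stokes equations*, Comm. PDE 22 (1997).

[DLP] M. Dindoš, J. Li, J. Pipher, *The $p$-ellipticity condition for second order elliptic systems and applications to the Lamé and homogenization problems*, J. Differential Equations 302 (2021).

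[ESS] L. Escauriaza, G. Seregin, V. Šverák, *$L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness*, Russian Math. Surveys 58 (2003).

[FJN] E. Feireisl, B. J. Jin, A. Novotný, *Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system*, J. Math. Fluid Mech. 14 (2012).

[H] B. Haspot, *Regularity of weak solutions of the compressible barotropic Navier–Stokes equations*, arXiv:1111.2464.

[HLX] X. Huang, J. Li, Z. Xin, *Serrin-type criterion for the three-dimensional viscous compressible flows*, SIAM J. Math. Anal. 43 (2011).

[Ho1] D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995).

[Ho2] D. Hoff, *Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions*, Comm. Pure Appl. Math. 55 (2002).

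[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 2, Oxford University Press, 1998.

[LX] Z. Lei, Z. Xin, *On scaling invariance and type-I singularities for the compressible Navier–Stokes equations*, Sci. China Math. 62 (2019).

[MRRS] F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, *On the implosion of a compressible fluid I, II*, Ann. of Math. 196 (2022).

[MV] A. Mellet, A. Vasseur, *$L^p$ estimates for quantities advected by a compressible flow*, J. Math. Anal. Appl. 355 (2009).

[SWZ] Y. Sun, C. Wang, Z. Zhang, *A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations*, J. Math. Pures Appl. 95 (2011).

[T] T. Tao, *Quantitative bounds for critically bounded solutions to the Navier–Stokes equations*, arXiv:1908.04958.

[WZ] H. Wen, C. Zhu, *Blow-up criterions of strong solutions to 3D compressible Navier–Stokes equations with vacuum*, Adv. Math. 248 (2013).
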